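\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\uff}{\tilde{u}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{\bf Optimally Countering a Deceptive Follower\\ in Stackelberg Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A follower who can imitate any payoff matrix can optimally deceive a learning leader in polynomial time. The leader can defend herself by committing to a policy, which fixes in advance how she will use what she learns. How well she can do so efficiently has been an open question. We answer it for $m\times n$ games with a prior over $k$ follower types. One linear program gives a policy that is at least as good as every deterministic policy, and is within a factor $\min\{m,n,k\}$ of the best randomized one. Our main result is that each of these three factors is essentially optimal: unless $\NP\subseteq\Ppoly$, no polynomial-time leader achieves a factor of $m^{1-\varepsilon}$, $n^{1-\varepsilon}$ or $k^{1-\varepsilon}$. The bound applies to the leader's actual play, even if she never computes her utility, and it covers all learning algorithms for the repeated game. If the follower tolerates a constant additive loss, then quasi-polynomial time suffices to match the optimum, and it is necessary under the randomized Exponential Time Hypothesis.
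\end{abstract}

\section{Introduction}

In a Stackelberg game, a leader who knows the follower's payoffs can compute her best commitment in polynomial time \citep{CS06}. If she does not know them, she can try to learn them from his responses \citep{LCM09,PSTZ19}. This exposes her to deception, because he can respond according to a fake payoff matrix. \citet{B20} showed how serious the problem is. The follower can make her learn any strategy profile that gives her at least her maximin utility, and he can find the best fake matrix in polynomial time.

The first question that \citet{B20} left open is how the leader should defend herself. Following \citet{G19a}, she can commit to a \emph{policy} that maps each payoff matrix she might learn to the strategy she will play. A good policy reacts to some reports in ways that hurt the followers who would like to make them. When every matrix can be reported, the policy has to deter a continuum of lies at once.

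The same question has since arisen for repeated games. \citet{ACS25} ask for the best learning algorithm against a strategic opponent whose payoffs are drawn from a known prior. For $m\times n$ games and $k$ types, they find a $\delta$-optimal one in time $(mnk/\delta)^{O(\min\{mn,k\})}$. They also show that it is NP-hard to decide whether all types can be held below given utility levels. This hardness does not settle the matter. Indeed, they give an \emph{efficient} learner that is near-optimal against the worst type. It starts with an optimistic threat and retreats when the opponent's play refutes it, so that the opponent does the hard computation. They ask whether this can also be done for expected utility.

\subsection*{Our Contribution}

We determine how well an efficient leader can do in both models.

We first characterize the threats that a policy can enforce (Section~\ref{sec:threats}). Deterministic policies can enforce only the threats of a single default strategy. Randomized policies can enforce exactly the threats available in a long repeated game, so the two models have the same optimum. It follows that one linear program matches every deterministic policy and approximates the optimum within a factor $\min\{m,n,k\}$ (Section~\ref{sec:default}).

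Our main result, Theorem~\ref{thm:main}, is that this factor is essentially optimal in each parameter. Unless $\NP\subseteq\Ppoly$, no polynomial-time policy or learning algorithm achieves a factor of $\max\{m,n\}^{1-\varepsilon}$ or $\max\{m,k\}^{1-\varepsilon}$. For $N\times N$ games, the best exponent of $N$ that an efficient defense can achieve is therefore exactly $1$. The result allows any amount of interaction within the time bound, and it answers the question of \citet{ACS25} in the negative.

Finally, we consider a follower who accepts outcomes within $\delta$ of his best (Section~\ref{sec:robust}). Here the leader can match the optimum in time $k^{O(\log m/\delta^2)}$ times a polynomial. For constant $\delta$ this replaces the exponential bound above by a quasi-polynomial one, and we prove a nearly matching lower bound.

\subsection*{Other Related Work}

\citet{G19a} restrict reports to a finite list. In that model, optimal deterministic policies are hard to approximate within $(k-1)^{1-\varepsilon}$. Optimal randomized policies are computable in polynomial time if they must induce truthful reports, and are hard to approximate otherwise. In our model the assignment of outcomes to types is a convex problem, and the difficulty comes from the unlisted reports. \citet{G19b} study policies in security games, \citet{CDGL23} study a follower who must first learn the leader's payoffs, and \citet{AHPY24} show that strategic interaction can keep an uninformed player from her Stackelberg value.

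Conditions (ii) and (iii) of Theorem~\ref{thm:char} go back to \citet{Bl56} and \citet{AM95}. Menus of learning algorithms, and the analogue of Program~\eqref{eq:program} for them, are due to \citet{ACS24,ACS25}. Condition (ii) also connects our problem to signaling in zero-sum games. There, \citet{C15} give a quasi-polynomial additive approximation scheme, and \citet{BCKS16} and \citet{R17} give lower bounds. Section~\ref{sec:robust} adapts the sampling argument of \citet{C15}, and uses birthday repetition \citep{AIM14} and the gadget of \citet{A94} as \citet{R17} does.

The proof of Theorem~\ref{thm:main} borrows gap amplification by random sampling \citep{Z96}, exhaustive sampling \citep{AKK95}, random color permutations \citep{GMW91}, and the minimax construction of hard distributions \citep{LY94}. Its hidden set is in the spirit of the hidden induced matchings of \citet{GKK12}.

\section{Preliminaries}

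An \emph{instance} consists of a leader payoff matrix $u^L\in[0,1]^{m\times n}$, a set $\Theta$ of $k$ follower types with payoff matrices $u^\theta\in[0,1]^{m\times n}$, and a prior $\mu\in\Delta(\Theta)$. Here $\Delta(X)$ is the set of distributions on $X$. We write $\xx\in\Delta([m])$ and $\yy\in\Delta([n])$ for mixed strategies. An \emph{outcome} is a distribution $\varphi$ on $[m]\times[n]$. Matrices extend to mixed strategies and outcomes by taking expectations.

It is convenient to work with the \emph{cost} $c^\theta=\max_{i,j}u^\theta(i,j)-u^\theta$ of each type. It is non-negative and has a zero entry. For $\lambda\in\Delta(\Theta)$, let $c^\lambda=\sum_\theta\lambda_\theta c^\theta$ and
\[
\val(c^\lambda)=\max_{\xx}\min_j c^\lambda(\xx,j)=\min_{\yy}\max_i c^\lambda(i,\yy).
\]

\paragraph{Policies.}
As in \citet{G19a}, we view the learning phase as a report, and the follower then responds consistently with it. As in \citet{B20}, he may report any matrix.

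\begin{definition}[Policy]
A \emph{policy} maps each report $\uff\in\mathbb{R}^{m\times n}$ to a distribution over profiles $(\xx,j)$ with $j\in\arg\max_{j'}\uff(\xx,j')$. It is \emph{deterministic} if each report is mapped to a single profile.
\end{definition}

The outcomes that a policy can assign to $\uff$ form the polytope
\[
O(\uff)=\Big\{\varphi:\ \sum_i\varphi(i,j)\big(\uff(i,j)-\uff(i,j')\big)\ge0\text{ for all }j,j'\Big\}.
\]
To realize $\varphi\in O(\uff)$, draw $j$ from its marginal and let $\xx$ be the conditional distribution of the row.

\paragraph{Learning Algorithms.}
A \emph{learning algorithm} plays the game for some number of rounds. In each round it chooses a mixed strategy, possibly at random, based on the follower's earlier mixed strategies. The outcome is the expected average distribution of play. A \emph{leader algorithm} receives an instance, and then either samples a policy's profile for a given rational report, or plays as a learning algorithm. Its running time is the total time of the interaction.

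\paragraph{The Leader's Utility.}
In either model, the \emph{menu} $\calM$ is the closed convex hull of the outcomes that the follower can bring about. The least cost available to type $\theta$ is $d_\theta(\calM)=\min_{\varphi\in\calM}c^\theta(\varphi)$. If the follower tolerates a loss of $\delta\ge0$ and breaks ties in favor of the leader, she obtains
\[
U_\delta=\sum_\theta\mu_\theta\max\big\{u^L(\varphi):\ \varphi\in\calM,\ c^\theta(\varphi)\le d_\theta(\calM)+\delta\big\}.
\]
Let $\OPT$ be the supremum of $U_0$ over all policies. Since $U_\delta\ge U_0$, a positive tolerance only strengthens our impossibility results. These results use just one property of the two models.

\begin{lemma}\label{lem:attack}
For all $\lambda$ and $\yy$, the follower has a behavior, the \emph{$(\lambda,\yy)$-attack}, whose outcome $\varphi$ satisfies $c^\lambda(\varphi)\le\max_i c^\lambda(i,\yy)$ against every leader. It is computable in polynomial time from the instance, $\lambda$ and $\yy$.
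\end{lemma}

\begin{proof}
Against a learning algorithm, play $\yy$ in every round. Against a policy, report $-c^\lambda$. Each resulting profile then has $c^\lambda(\xx,j)\le c^\lambda(\xx,\yy)$.
\end{proof}

\section{Enforceable Threats}\label{sec:threats}

A policy \emph{enforces} $\dd\in\mathbb{R}^\Theta$ if $d_\theta(\calM)\ge d_\theta$ for all $\theta$. We call $\dd$ \emph{enforceable} if some policy enforces it.

\begin{theorem}\label{thm:char}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\dd$ is enforceable;
\item[(ii)] $\lambda\cdot\dd\le\val(c^\lambda)$ for every $\lambda\in\Delta(\Theta)$;
\item[(iii)] for every $\yy$ there is an $\xx$ with $c^\theta(\xx,\yy)\ge d_\theta$ for all $\theta$.
\end{enumerate}
Furthermore, given an enforceable $\dd$, a policy enforcing it can be run in polynomial time.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:attack} shows that (i) implies (ii). Assume (ii) and fix a report $\uff$. For any $\lambda$, take a strategy $\xx$ attaining $\val(c^\lambda)$ and a best response to it under $\uff$. This gives $\varphi\in O(\uff)$ with $c^\lambda(\varphi)\ge\lambda\cdot\dd$. By the minimax theorem on $O(\uff)\times\Delta(\Theta)$, a single $\varphi\in O(\uff)$ has $c^\theta(\varphi)\ge d_\theta$ for all $\theta$. A linear program (LP) finds it, which proves (i) and the last claim.

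Finally, (ii) says that $\min_\lambda\max_{\xx}\big(c^\lambda(\xx,\yy)-\lambda\cdot\dd\big)\ge0$ for every $\yy$. Exchanging the minimum and the maximum gives (iii).
\end{proof}

For deterministic policies, the quantifiers in (iii) are exchanged. Call $\xx$ a \emph{default} for $\dd$ if $c^\theta(\xx,j)\ge d_\theta$ for all $\theta$ and $j$.

\begin{theorem}\label{thm:det}
Some deterministic policy enforces $\dd$ if and only if $\dd$ has a default.
\end{theorem}

\begin{proof}
Playing a default after every report enforces $\dd$. If there is no default, the minimax theorem gives a distribution $w$ on $\Theta\times[n]$ with $\sum_{\theta,j}w(\theta,j)(d_\theta-c^\theta(\xx,j))>0$ for all $\xx$. Consider the report
\[
\uff(i,j)=\sum_\theta w(\theta,j)\big(d_\theta-c^\theta(i,j)\big).
\]
A deterministic policy answers with one profile $(\xx,j)$. Since $\sum_{j'}\uff(\xx,j')>0$ and $j$ is a best response, $\uff(\xx,j)>0$. Hence $c^\theta(\xx,j)<d_\theta$ for some $\theta$.
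\end{proof}

The leader's problem can now be written in terms of a threat $\dd$ and one outcome $\varphi_\theta$ per type:
\begin{equation}\label{eq:program}
\begin{aligned}
\max\quad&\textstyle\sum_\theta\mu_\theta\,u^L(\varphi_\theta)\\
\text{subject to}\quad&d_\theta=c^\theta(\varphi_\theta)\le c^\theta(\varphi_{\theta'})\quad\text{for all }\theta,\theta',\\
&\dd\text{ is enforceable.}
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:program}
The optimal value of \eqref{eq:program} is $\OPT$.
\end{corollary}

\begin{proof}
The outcomes that the types choose under any policy form a feasible solution. Conversely, take a feasible solution and reserve $k$ distinct constant matrices as reports. Every outcome lies in $O(\uff)$ when $\uff$ is constant, so we can map these reports to the outcomes $\varphi_\theta$. On all other reports, enforce $\dd$. Then $\varphi_\theta$ is a cheapest outcome in the menu for type $\theta$.
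\end{proof}

Learning algorithms have the same optimum. By Lemma~\ref{lem:attack}, their least costs satisfy (ii), so $U_0\le\OPT$ at every horizon. Conversely, \citet{ACS24} show that a closed convex set of outcomes is the limiting menu of a learning algorithm if and only if, for every $\yy$, it contains some product $\xx\otimes\yy$. By (iii), this holds for $\{\varphi:c^\theta(\varphi)\ge d_\theta\text{ for all }\theta\}$ whenever $\dd$ is enforceable.

\begin{example}[\bf Randomization helps]
Take $k\ge2$ equally likely types, rows $1,\dots,k$ and columns $0,\dots,k$. Column $0$ pays the leader $1$ and costs every type $1/2$. A cell $(i,j)$ with $j\ge1$ pays her $0$; it costs type $\theta$ nothing if $j=\theta\ne i$, and $1$ otherwise. Given $\yy$, the row $i$ with the largest $y_i$ costs every type at least $1/2$. Hence $\OPT=1$. A default $\xx$, however, forces $d_\theta\le x_\theta$. Since $u^L\le2c^\theta$, deterministic policies earn at most $2/k$. \hfill$\qed$
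\end{example}

\section{Default Policies}\label{sec:default}

Replace the last constraint of \eqref{eq:program} by the requirement that a variable $\xx$ be a default for $\dd$. The result is an LP of polynomial size. The \emph{best default policy} offers the outcomes of an optimal solution as in Corollary~\ref{cor:program}, and plays $\xx$ after every other report.

\begin{theorem}\label{thm:default}
The best default policy is computable in polynomial time. Its utility $U_0$ is at least that of every deterministic policy, and at least $\OPT/\min\{m,n,k\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:det}, each deterministic policy gives a feasible solution of the LP. For the last claim, take an optimal solution of \eqref{eq:program}. By Theorem~\ref{thm:char}(iii), for each $j$ there is an $\xx^j$ with $c^\theta(\xx^j,j)\ge d_\theta$ for all $\theta$. By (ii), for each $\theta$ there is an $\xx^\theta$ with $c^\theta(\xx^\theta,j)\ge d_\theta$ for all $j$. Costs are non-negative, so the uniform strategy is a default for $\dd/m$. Likewise, the average of the $\xx^j$ is a default for $\dd/n$, and the average of the $\xx^\theta$ is one for $\dd/k$.

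Let $\rho=\min\{m,n,k\}$. Let $\varphi'_\theta$ play $\varphi_\theta$ with probability $1/\rho$, and a zero-cost cell of $\theta$ otherwise. Then
\[
c^\theta(\varphi'_\theta)=d_\theta/\rho\le c^\theta(\varphi_{\theta'})/\rho\le c^\theta(\varphi'_{\theta'}).
\]
This solution is feasible for the LP, and its value is at least $\OPT/\rho$.
\end{proof}

\section{The Limit of Efficient Countermeasures}\label{sec:main}

We now show that no efficient leader does substantially better.

\begin{theorem}\label{thm:main}
Assume $\NP\not\subseteq\Ppoly$, fix $\varepsilon\in(0,1)$, and let $\delta=1/(4mnk)$. For every randomized polynomial-time leader algorithm, there are infinitely many instances with
\[
U_\delta<\OPT/\max\{m,n\}^{1-\varepsilon},
\]
and infinitely many instances with $U_\delta<\OPT/\max\{m,k\}^{1-\varepsilon}$.
\end{theorem}

The idea is as follows. Each type sits at a point of a grid. The types in a box of the grid have a joint attack if certain formulas attached to the box are satisfiable. We choose the formulas so that each such box meets a large hidden set $S$ in only one point. A leader who knows $S$ can then punish all types in $S$ whatever is reported, and so collect from them. An attack, however, reveals satisfying assignments for just one box. An efficient leader cannot tell which point of that box lies in $S$, so her punishment is spread over the whole box. Most of the work goes into verifying attacks with few columns, or with few types.

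\subsection{Two Tools}

By the PCP theorem \citep{ALMSS98}, there is a constant $\gamma_0>0$ for which it is NP-hard to distinguish satisfiable 3CNF formulas from \emph{far} ones, in which every assignment violates at least a $\gamma_0$ fraction of the clauses. Our formulas have $v$ clauses and at most $3v$ variables.

\begin{lemma}\label{lem:hard}
Assume $\NP\not\subseteq\Ppoly$, and let $P$ be a polynomial. For infinitely many $v$, there are distributions $\mathcal Y$ on satisfiable formulas and $\mathcal N$ on far formulas that no circuit of size $P(v)$ distinguishes with advantage more than $1/P(v)$.
\end{lemma}

\begin{proof}
Suppose not, and let $v$ be large. By the minimax theorem, some distribution over circuits of size $P(v)+1$ accepts every satisfiable formula with probability at least $1/P(v)$ higher than every far formula. Sample $O(P(v)^2v^2)$ circuits from it. By Hoeffding's inequality and a union bound over the $2^{O(v\log v)}$ formulas, for some sample a threshold on the number of accepting circuits separates the two classes. Hence $\NP\subseteq\Ppoly$.
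\end{proof}

For an integer $q$, let $\calT$ be the family of $(q+1)$-element subsets of $[2q]$. Colors will be elements of $\mathbb{Z}_3$. An edge is \emph{properly colored} if both endpoints are colored and their colors differ.

\begin{lemma}\label{lem:gadget}
For every $q$ there is a $\gamma>0$ with the following property. Given formulas $(\psi_T)_{T\in\calT}$, each satisfiable or far, one can build in polynomial time a multigraph $\Gamma$ of size $O(v)$ with marked vertices $t,e_1,\dots,e_{2q}$. Say that a coloring \emph{selects} the set of those $u$ for which $e_u$ has the color of $t$. Then:
\begin{enumerate}
\item[(a)] a satisfying assignment of $\psi_T$ efficiently yields a proper coloring that selects $T$;
\item[(b)] a partial coloring that properly colors more than a $1-\gamma$ fraction of the edges colors all marked vertices, and selects some $T\in\calT$ with $\psi_T$ satisfiable.
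\end{enumerate}
\end{lemma}

\begin{proof}
Add Boolean variables $e_1,\dots,e_{2q}$. For each $X\subseteq[2q]$ and $i\in[v]$, write the constraint ``if $\{u:e_u\text{ is true}\}=X$, then $X\in\calT$ and clause $i$ of $\psi_X$ holds''. This is a clause with at most $2q+3$ literals. The standard reduction to 3-coloring \citep{GJS76} has a palette triangle containing the ``true'' vertex $t$, a triangle for each variable, and a gadget of size $O(q)$ for each clause. A proper coloring of the triangles extends to a gadget exactly when its clause holds.

For each clause, list the edges of its gadget, of the palette, and of the triangles of its variables. Let $\Gamma$ be the union of the lists, with multiplicities. Part (a) is immediate. For (b), if the palette or the triangle of some $e_u$ is not properly colored, then no list is. Otherwise, if the selected set is not as claimed, at least $\gamma_0v$ lists are not properly colored. There are $O(q4^qv)$ edges in total.
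\end{proof}

\subsection{The Construction}

Fix an integer $h>5/\varepsilon$, and define the constants
\[
s=2^{-h-1},\qquad A=2(h+2)/s,\qquad \Lambda=3^A/s,\qquad q=4\Lambda^2.
\]
Take $\gamma$ from Lemma~\ref{lem:gadget}, and let $B=\lceil 2q\ln\Lambda/\gamma\rceil$ and $\kappa=\lceil16q/(s^2\gamma)\rceil$. For large $v$, let
\[
\ell=2\kappa\lceil\log_2v\rceil,\qquad R=2^\ell,\qquad D=R^h.
\]
Note that $s^\ell=1/(RD)$. A \emph{box} is a product $T=T_1\times\dots\times T_\ell$ with all $T_g\in\calT$. The construction is randomized. Its input is a formula $\psi_{g,T_g}$ for each coordinate $g\in[\ell]$ and each $T_g\in\calT$. Let $\Gamma_g$ be the graph that Lemma~\ref{lem:gadget} builds from the formulas of coordinate $g$.

\paragraph{Layers and Tuples.}
Form $\kappa$ disjoint \emph{layers}, each consisting of $\ell^3$ disjoint copies of every $\Gamma_g$. A random edge of a layer is a uniform edge of a uniform copy, and a random vertex is a uniform endpoint of a random edge. A \emph{tuple} has one vertex in each layer. Let $\nu$ be the distribution of a tuple of independent random vertices. The number of tuples is $O(\ell^4v)^\kappa\le R$.

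\paragraph{Points and Probes.}
Independently for each index $a\in[D]$, draw a uniform \emph{point} $p(a)\in[2q]^\ell$ and two lists of probes.
\begin{itemize}
\item The \emph{short list} has $\ell$ random tuples.
\item The \emph{long list} has $A\ell$ random tuples, called \emph{contexts}. In each layer it also has $B\ell$ random edges and, for each $g$, one uniform \emph{test copy} of $\Gamma_g$.
\end{itemize}
We condition each list on the event that its tuple vertices, edges and test copies all lie in different copies. This event has probability $1-O(1/\ell)$, so the conditioning at most doubles any probability concerning that list.

\paragraph{Cards.}
A \emph{short card} of index $a$ assigns an element of $\mathbb{Z}_3$ to each tuple of the short list of $a$. A \emph{long card} of index $a$ consists of a \emph{claim} $X=X_1\times\dots\times X_\ell$, with non-empty $X_g\subseteq[2q]$, and a coloring of the following vertices from the long list of $a$:
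\begin{itemize}
\item the vertices of the contexts, with arbitrary colors;
\item the two endpoints of each edge, with different colors;
\item in each test copy of $\Gamma_g$, the vertex $t$ and the vertices $e_u$ for $u\in X_g$, with one common color.
\end{itemize}
There are $2^{O(\ell)}$ cards, which is polynomial in $v$. Let $f$ be a partial function from tuples to $\mathbb{Z}_3$. A long card is \emph{consistent} with $f$ if, whenever it colors all vertices of a tuple $\tau$ in the domain of $f$, these colors sum to $f(\tau)$. In particular, this defines consistency with a short card.

\paragraph{The Games.}
We build two instances.
\begin{itemize}
\item In the \emph{few-columns game}, the types are the long cards of each index $a$ with claim $\{p(a)\}$, and the columns are the short cards. A type and a column \emph{clash} if they are inconsistent.
\item In the \emph{few-types game}, the types are the short cards and the columns are all long cards. A type of index $a$ and a column with claim $X$ \emph{clash} if they are inconsistent or $p(a)\notin X$.
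\end{itemize}
In both games every index has the same number of types, and the prior is uniform. We add a column $0$, where the leader receives $1$. She receives $0$ in all other columns. There are $m=2D+1$ rows. Let $K=4kn$. For a type $\theta$ of index $a$, the entries of $Kc^\theta$ are
\[
\begin{array}{l|c|c}
&\text{column }0&\text{card column of index }b\\\hline
\text{row }(1,i),\ i\in[D]&1&2R\cdot\mathbf 1[a=i]\\
\text{row }(2,i),\ i\in[D]&1&2R\cdot\mathbf 1[b=i]\\
\text{check row}&1&K\cdot\mathbf 1[\text{they clash}]
\end{array}
\]
and $u^\theta=1-c^\theta$. There are $3^\ell D$ short cards. Thus $\max\{m,n\}\le R^{h+2}$ in the first game, and $\max\{m,k\}\le R^{h+2}$ in the second. Since $u^L\le Kc^\theta$ entrywise and $K\delta\le1/D$, every menu satisfies
\begin{equation}\label{eq:upper}
U_\delta\le K\sum_\theta\mu_\theta d_\theta(\calM)+1/D.
\end{equation}

\subsection{The Optimal Leader}

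Let $Z=(Z_1,\dots,Z_\ell)$ be a sequence of $q$-element subsets of $[2q]$. Throughout this subsection, assume that
\begin{equation}\label{eq:planted}
\psi_{g,T_g}\text{ is satisfiable if }Z_g\subset T_g,\text{ and far otherwise.}
\end{equation}
The hidden set is $S=\prod_g([2q]\setminus Z_g)$. Call an index $a$ \emph{viable} for a partial function $f$ if some long card of index $a$ is consistent with $f$ and has a claim $X$ such that
\begin{enumerate}
\item[(V1)] $p(a)\in S\cap X$, or
\item[(V2)] $|X_g\setminus Z_g|\ge2$ for at least $\ell/2$ coordinates $g$.
\end{enumerate}

\begin{lemma}\label{lem:viable}
Fix $f$ whose domain $F$ has $\nu(F)\ge s$. Each index is viable for $f$ with probability at most $6/(RD)$.
\end{lemma}

\begin{proof}
We prove the bound $3/(RD)$ without the conditioning, so that all probes are independent.

We first choose a layer that $F$ covers well. For $\tau\sim\nu$, the functions $\nu(F\mid\tau_i)-\nu(F)$, $i\in[\kappa]$, are projections of the indicator of $F$ onto mutually orthogonal subspaces. One of them therefore has mean square at most $1/\kappa$. Fix this layer $i$, and call its vertex $w$ \emph{poor} if $\nu(F\mid\tau_i=w)<s/2$. By Chebyshev's inequality, a random vertex is poor with probability at most $4/(s^2\kappa)\le\gamma/(4q)$.

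Say that a context \emph{reaches} $w$ if replacing its $i$-th vertex by $w$ gives a tuple in $F$. The probability that some non-poor vertex is reached by no context is at most
\[
R(1-s/2)^{A\ell}\le Re^{-(h+2)\ell}\le1/(RD).
\]
Fix contexts that reach all non-poor vertices.

A long card now defines a partial coloring $z$ of layer $i$. For each reached $w$, take the first context that reaches it and the resulting tuple $\tau\in F$. Let $z(w)$ be $f(\tau)$ minus the card's colors on the other $\kappa-1$ vertices of $\tau$. If the card is consistent with $f$, it agrees with $z$ wherever both are defined. Moreover, $z$ depends on the card only through one sum per context. So there are at most $3^{A\ell}$ candidates for $z$, and this list of candidates is independent of the edges, the test copies and $p(a)$.

Fix a candidate $z$. We show that a card that agrees with $z$ and satisfies (V1) or (V2) exists with probability at most $2\Lambda^{-\ell}$.

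Suppose first that a random edge is monochromatic under $z$ with probability at least $\gamma/(2q)$. An agreeing card exists only if all $B\ell$ edges drawn in layer $i$ avoid this event. That has probability at most $e^{-B\ell\gamma/(2q)}\le\Lambda^{-\ell}$.

Otherwise, a random edge fails to be properly colored with probability at most $\gamma/q$, because it has a poor endpoint with probability at most $\gamma/(2q)$. Call a copy \emph{bad} if at least a $\gamma$ fraction of its edges are not properly colored. Let $b_g$ be the fraction of bad copies of $\Gamma_g$ in layer $i$. The average of the $b_g$ is at most $1/q$.

If the test copy of $\Gamma_g$ is not bad, then by Lemma~\ref{lem:gadget} and \eqref{eq:planted}, $z$ selects in it a set of the form $Z_g\cup\{u\}$. Every agreeing card then has $X_g\subseteq Z_g\cup\{u\}$. Hence (V1) requires, for each $g$, that the test copy is bad or that $p(a)_g$ equals this $u$. By the AM--GM inequality, the probability is at most
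\[
\prod_g\Big(b_g+\frac1{2q}\Big)\le(2/q)^\ell\le\Lambda^{-\ell}.
\]
Similarly, (V2) requires that the number $Y$ of bad test copies in layer $i$ is at least $\ell/2$. This has probability at most
\[
q^{-\ell/2}\,\E[q^Y]\le q^{-\ell/2}\prod_g(1+qb_g)\le(2/\sqrt q)^\ell=\Lambda^{-\ell}.
\]

Summing over the candidates gives $2\cdot3^{A\ell}\Lambda^{-\ell}=2/(RD)$, as required.
\end{proof}

\begin{lemma}\label{lem:opt}
With probability $1-o(1)$, both games have $\OPT\ge1/(2R)$.
\end{lemma}

\begin{proof}
Each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] At least $D/(2R)$ indices have $p(a)\in S$. This is a Chernoff bound, since $S$ has density $1/R$.
\item[(b)] The points of any two indices differ in at least $\ell/2$ coordinates. A pair fails with probability at most $2^\ell(2q)^{-\ell/2}\le\Lambda^{-\ell}\le1/(RD^2)$.
\item[(c)] The short lists of any $R$ indices cover a set of $\nu$-measure at least $s$. A list lies inside a fixed set of smaller measure with probability at most $2s^\ell=2/(RD)$. A union bound over the at most $2^R$ sets and $D^R$ choices of indices gives failure probability at most $(4/R)^R$.
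\item[(d)] Every $f$ whose domain has measure at least $s$ has fewer than $R$ viable indices. There are at most $4^R$ partial functions, so by Lemma~\ref{lem:viable} the same union bound gives $(24/R)^R$.
\end{enumerate}
Assume (a)--(d). Let $\Theta_S$ be the set of types whose index has its point in $S$. Let $d_\theta=1/K$ on $\Theta_S$ and $d_\theta=0$ elsewhere. It suffices to show that $\dd$ is enforceable. The leader can then also offer column $0$, which is a cheapest outcome for every type in $\Theta_S$, and (a) gives the bound.

Costs are non-negative, so by Theorem~\ref{thm:char} it suffices to show $\val(c^\lambda)\ge1/K$ for $\lambda$ supported on $\Theta_S$. Suppose instead that $Kc^\lambda(i,\yy)<1$ for some $\yy$ and all rows $i$. Column $0$ costs exactly $1/K$, so we may condition $\yy$ on the card columns.

Call a type \emph{heavy} if $\lambda_\theta\ge1/(2k)$, and a column \emph{heavy} if $y_j\ge1/(2n)$. By the check row, no heavy type clashes with a heavy column. By the other rows, each index has mass less than $1/(2R)$ under $\lambda$ and under $\yy$. The heavy types have total mass at least $1/2$, so they have more than $R$ distinct indices. The same holds for the heavy columns.

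Define $f$ on each tuple that appears on a heavy short card, using the value on any one such card. By (c), its domain has measure at least $s$. Every heavy long card is consistent with $f$. In the few-columns game, each heavy long card is a type in $\Theta_S$, so it satisfies (V1). In the few-types game, its claim contains the points of two heavy types with distinct indices. These points lie in $S$, so it satisfies (V2) by (b). In both games more than $R$ indices are viable, contradicting (d).
\end{proof}

\subsection{The Efficient Leader}

We next describe the attacks. They do not require \eqref{eq:planted}. Let $T$ be a box such that $I_T=\{a:p(a)\in T\}$ is non-empty, and suppose that we have satisfying assignments of $\psi_{1,T_1},\dots,\psi_{\ell,T_\ell}$. Color every copy of $\Gamma_g$ as in Lemma~\ref{lem:gadget}(a), and then permute the three colors uniformly and independently in each copy. Call a card \emph{honest} if its colors or sums are read off this coloring, where columns of the few-types game use the claim $T$.

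There is one honest type for each $a\in I_T$ and one honest column for each $b\in[D]$, and none of them clash. Let $\lambda$ and $\yy$ be uniform on these types and columns. The table of costs gives
\begin{equation}\label{eq:honest}
\max_i Kc^\lambda(i,\yy)\le 2R/|I_T|.
\end{equation}
Moreover, for each $a\in I_T$, \emph{the honest type of index $a$ is uniform among all types of index $a$.} Indeed, its probes lie in different copies. A random permutation gives a single vertex a uniform color, an edge a uniform pair of different colors, and the pair $t,e_{p(a)_g}$ a uniform common color. The sums on a short card are therefore uniform and independent as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a polynomial-time leader algorithm and either game. Take $v$, $\mathcal Y$ and $\mathcal N$ from Lemma~\ref{lem:hard}, for a polynomial $P$ chosen below. Consider the following \emph{real experiment}.
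\begin{enumerate}
\item Draw $Z$ uniformly, draw the points, and draw a uniform index $a$.
\item For each $g$, let $T^*_g=Z_g\cup\{u_g\}$. Here $u_g=p(a)_g$ if $p(a)_g\notin Z_g$, and otherwise $u_g$ is uniform outside $Z_g$. Thus $a\in I_{T^*}$.
\item Draw each $\psi_{g,T_g}$ independently, from $\mathcal Y$ if $Z_g\subset T_g$ and from $\mathcal N$ otherwise. Take the lexicographically first satisfying assignment of each $\psi_{g,T^*_g}$.
\item Draw the probes and build the game. Draw the color permutations for the box $T^*$, and run the resulting $(\lambda,\yy)$-attack against the leader. Let $\varphi$ be the realized play and $\theta$ the honest type of index $a$. Output $Kc^\theta(\varphi)$.
\end{enumerate}
Conditioned on the formulas, points and probes, the index $a$ is uniform, and so $\theta$ has distribution $\mu$. The attack costs $\theta$ at least $d_\theta(\calM)$ in expectation over the leader's coins. Hence, by \eqref{eq:upper},
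\begin{equation}\label{eq:real}
\E[U_\delta]\le\E[\text{real output}]+1/D.
\end{equation}

In the \emph{ideal experiment}, all formulas in Step 3 are drawn from $\mathcal Y$. Fix the points. By symmetry, $T^*$ is uniform among the boxes that contain $p(a)$. Every point lies in the same number of boxes, so $(a,T^*)$ is uniform among the pairs with $a\in I_{T^*}$. The formulas are now independent of $Z$. Therefore, given $T^*$, the index $a$ is uniform on $I_{T^*}$ and independent of the formulas, the probes, the permutations and $\varphi$. By Lemma~\ref{lem:attack} and \eqref{eq:honest},
\[
\E[\text{ideal output}]=\E[Kc^\lambda(\varphi)]\le2R\cdot\E\big[1/|I_{T^*}|\big]\le2R^2/D.
\]
For the last step, $\E[1/|I_{T^*}|]$ is at most the number of boxes divided by the number of pairs. Each point lies in a fraction $((q+1)/(2q))^\ell\ge1/R$ of the boxes, so this ratio is at most $R/D$.

To compare the experiments, fix the results of Steps 1 and 2. Change the formulas drawn from $\mathcal N$ into formulas drawn from $\mathcal Y$, one at a time. There are at most $\ell|\calT|$ changes, and none concerns a formula $\psi_{g,T^*_g}$. For a single change, hard-wire all other formulas and the satisfying assignments. Step 4 is then a randomized circuit of polynomial size, whose input is the one remaining formula. Let it accept with probability $c^\theta(\varphi)$; its sampling errors can be made exponentially small. Its size is bounded by a polynomial that does not depend on $\mathcal Y$ or $\mathcal N$. Choose $P(v)$ larger than this bound and than $2KD\ell|\calT|$. Since coins can be fixed by averaging, Lemma~\ref{lem:hard} shows that the real and ideal expectations differ by at most $1/D$.

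With \eqref{eq:real}, we obtain $\E[U_\delta]\le(2R^2+2)/D\le3R^2/D$ in the real experiment. Thus $U_\delta\le6R^2/D$ with probability at least $1/2$. The real experiment satisfies \eqref{eq:planted}, so by Lemma~\ref{lem:opt} some such instance also has $\OPT\ge1/(2R)$. For large $v$, this instance satisfies
\[
U_\delta\le\frac{12\,\OPT}{R^{h-3}}<\frac{\OPT}{(R^{h+2})^{1-\varepsilon}},
\]
because $\varepsilon h>5$. The size bounds for the two games complete the proof.
\end{proof}

For learning algorithms, the obstacle is not the polynomial horizon. A learner who is told $S$ can run multiplicative weights over $\Theta_S$, and play a strategy attaining $\val(c^\lambda)$ for the current weights $\lambda$. Over $H$ rounds, each type in $\Theta_S$ then has average cost at least $1/K-O(\sqrt{\log k/H})$. For polynomial $H$, always playing column $0$ is within $\delta$ of optimal for these types, and she earns at least $1/(2R)$.

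\section{Robustness with Respect to the Follower's Tolerance}\label{sec:robust}

Theorem~\ref{thm:main} allows an inverse-polynomial tolerance. A constant tolerance makes the problem much easier.

\begin{theorem}\label{thm:qptas}
For every $\delta>0$, a policy with $U_\delta\ge\OPT$ can be computed in time $k^{O(\log m/\delta^2)}$ times a polynomial in the input size. It answers each report in polynomial time.
\end{theorem}

\begin{proof}
Let $r=\lfloor2\ln m/\delta^2\rfloor+1$. In \eqref{eq:program}, replace enforceability by the constraints $\lambda\cdot\dd\le\val(c^\lambda)$ for the at most $k^r$ distributions $\lambda$ whose entries are multiples of $1/r$. This LP is a relaxation, so its optimal solution has value at least $\OPT$.

We claim that $\dd-\delta\mathbf 1$ is enforceable. Otherwise, by Theorem~\ref{thm:char}, there are $\lambda$ and $\yy$ with $\sum_\theta\lambda_\theta(c^\theta(i,\yy)-d_\theta)<-\delta$ for all $i$. Draw $r$ types from $\lambda$. The differences $c^\theta(i,\yy)-d_\theta$ lie in $[-1,1]$, so for each $i$ their sample mean is non-negative with probability at most $e^{-r\delta^2/2}<1/m$. Hence some sample makes all $m$ means negative. Its empirical distribution violates a constraint of the LP, a contradiction.

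Now offer the outcomes $\varphi_\theta$ on reserved reports, and enforce $\dd-\delta\mathbf 1$ on all others. Each $\varphi_\theta$ is within $\delta$ of the least cost of type $\theta$.
\end{proof}

The randomized Exponential Time Hypothesis (rETH) states that 3SAT has no bounded-error algorithm running in time $2^{o(N)}$. We may take $N$ to be the number of clauses \citep{IPZ01}.

\begin{theorem}\label{thm:eth}
Assume rETH. There is a constant $\delta>0$ such that, for every $\varepsilon\in(0,1)$, no leader algorithm that runs in time $L^{(\log L)^{1-\varepsilon}}$ on inputs of size $L$ guarantees $U_\delta\ge\OPT-\delta$.
\end{theorem}

\begin{proof}
By \citet{D07}, 3SAT with $N$ clauses reduces to distinguishing satisfiable from far formulas with $v=N\,\mathrm{polylog}\,N$ clauses, for some constant $\gamma_0$, where each variable occurs in at most $C=O(1)$ clauses. Write each variable as the XOR of two \emph{shares}.

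Let $r=\lceil\sqrt v\rceil$, and split the clauses into $r$ blocks of size at most $r$. Let $B_b$ be the set of at most $6r$ shares of the variables in block $b$. Join two shares if they lie in a common $B_b$. This graph has degree $O(r)$. By coloring it greedily and splitting large classes, we partition the shares into $O(r)$ sets $A_a$ of size at most $r$, with $|A_a\cap B_b|\le1$ for all $a,b$. Pad both families with empty sets to a common even size $D=O(r)$.

\paragraph{A basic game.}
The \emph{ordinary types} are the pairs $(a,\alpha)$ with $\alpha\in\{0,1\}^{A_a}$. Let $\mu_0$ choose $a$ and then $\alpha$ uniformly. The \emph{ordinary columns} are the pairs $(b,\beta)$ where $\beta\in\{0,1\}^{B_b}$ satisfies block $b$. If some block has no such $\beta$, we reject the formula. For each $X\subset[D]$ of size $D/2$, there is one row with cost $\mathbf 1[a\in X]$ and one with cost $\mathbf 1[b\in X]$. A check row costs $1$ if $\alpha$ and $\beta$ disagree on a share, and $1/2$ otherwise. Fix a rational constant $\eta\in(0,1/2)$ with $8\eta\le\gamma_0v/(CD^2)$.

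We claim that if the formula is far, then for all $\lambda$ and $\yy$ some row has $c^\lambda(i,\yy)\ge1/2+\eta$. First suppose that $a$ and $b$ have uniform marginals. Independently draw one $\alpha$ for each $a$ and one $\beta$ for each $b$, from their conditional distributions. The $\alpha$'s form an assignment, which violates at least $\gamma_0v$ clauses. Each violated clause has a share on which its block's $\beta$ disagrees with this assignment. Each pair of a block and a share is counted at most $C$ times, and distinct such pairs give distinct pairs $(a,b)$. So the probability of disagreement is at least $8\eta$.

For general marginals, suppose that all rows indexed by sets cost less than $1/2+\eta$. The total variation distance of a distribution on $[D]$ from uniform is at most twice the excess mass of its heaviest half. Both marginals are thus within $2\eta$ of uniform. The probability of disagreement is then at least $4\eta$, and the check row proves the claim.

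\paragraph{Making the leader reveal the answer.}
Add a type $\star$ with prior $1/2$, and give the ordinary types the prior $\mu_0/2$. Take two versions of each row and one extra row. Add two columns, \emph{probe} and \emph{yield}. The leader receives $1$ in the yield column and $0$ elsewhere. The costs of an ordinary type and of $\star$ are
\[
\begin{array}{l|c|c|c}
&\text{ordinary column}&\text{probe}&\text{yield}\\\hline
\text{version 1}&(\text{as above},\ 1)&(1/2+\eta,\ 0)&(1,1)\\
\text{version 2}&(\text{as above},\ 1)&(1/2,\ \eta/2)&(1,1)\\
\text{extra row}&(0,\ 1)&(0,\ 0)&(1,1)
\end{array}
\]
Write $(d,d')$ for the threat that is $d$ on ordinary types and $d'$ on $\star$. Version 2 of the check row always enforces $(1/2,\eta/2)$. If the formula is far, the rows of version 1 enforce $(1/2+\eta,0)$, by the claim and Theorem~\ref{thm:char}. Either threat gives $\OPT\ge(d+d')/2$. To see this, let ordinary types yield with probability $d$, and otherwise receive an ordinary column in the extra row. Let $\star$ yield with probability $d'$, and otherwise receive the probe in version 1. These outcomes are feasible for \eqref{eq:program}.

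Now take a leader with $U_\delta\ge\OPT-\delta$, where $\delta=\eta/32$. Let $\bar d$ be the $\mu_0$-average of $d_\theta(\calM)$. Let $\varphi$ be the outcome of the attack in which $\yy$ is the probe and $\lambda$ mixes $\mu_0$ and $\star$ with weights $1/3$ and $2/3$. Since $u^L\le c^\theta$ for all $\theta$, and by Lemma~\ref{lem:attack}, we have
\[
\bar d+c^\star(\varphi)\ge2\,\OPT-4\delta
\qquad\text{and}\qquad
\bar d+2c^\star(\varphi)\le1/2+\eta.
\]
If the formula is far, then $2\,\OPT\ge1/2+\eta$, and so $c^\star(\varphi)\le4\delta$.

If it is satisfiable, split a satisfying assignment into shares at random. Take the uniform distributions on the $D$ types and the $D$ columns that agree with these shares. Every row then costs at most $1/2$. No $A_a$ contains both shares of a variable, so the type distributions average to $\mu_0$. Lemma~\ref{lem:attack} gives $\bar d\le1/2$. Since $2\,\OPT\ge1/2+\eta/2$, we get $c^\star(\varphi)\ge\eta/2-4\delta=12\delta$.

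The attack that defines $\varphi$ needs no satisfying assignment, so a constant number of simulations distinguishes the two cases. The input has size $L=2^{O(\sqrt v)}$. The total time is thus $2^{O(v^{1-\varepsilon/2})}=2^{o(N)}$, contradicting rETH.
\end{proof}

\section{Directions for Future Work}

In Theorem~\ref{thm:main}, one of $n$ and $k$ is polynomially larger than $m$. We do not know whether the same factor is hard when $m=n=k$, or whether the assumption can be weakened to $\NP\not\subseteq\mathsf{BPP}$. It would also be useful to find classes of games, perhaps among security games, in which condition (ii) of Theorem~\ref{thm:char} can be separated efficiently. Program~\eqref{eq:program} would then give an optimal policy in polynomial time. Finally, both deception and its countermeasures remain to be understood when the reported matrix must stay close to the true one.

\end{document}
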